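# A short proof of Mochizuki's theorem on good mixed twistor D-modules

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Mixed twistor D-modules are defined by a recursive condition on nearby and vanishing cycles along all holomorphic functions. The main theorem of [M15] supplies objects that satisfy this condition.

**Theorem A** (Mochizuki [M15, Theorem 10.3.1]). *Let $X$ be a complex manifold with a normal crossing hypersurface $D$. Every good pre-mixed twistor D-module on $(X,D)$ is a mixed twistor D-module.*

"Good" means locally glued from admissible variations of mixed twistor structure on the strata of $D$ (see §7). We prove the theorem in full, with irregular and ramified singularities and arbitrary exponents. Duality and the converse description of mixed twistor D-modules in [M15] are separate results and are not reproved.

**Previous work.** The only proof I know is that of [M15], which follows Kashiwara [K] and Saito [S90]. It develops a theory of infinitesimal mixed twistor modules and their admissible families. It builds weight filtrations one coordinate at a time, proves that these constructions commute, and shows that admissibility passes to the strata. It then inducts on the dimension of the support. Saito [S13] shortened the final reduction by using subquotients, but still relies on the normal crossing theory [S13, Proposition 4.4].

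**What is new.** We dispense with that theory, by three means.

1. **Framed triples.** We record the limit weights of a triple on all strata before constructing its own weight filtration. In the resulting abelian category, pure objects of different weights have no nonzero maps in either direction. Relative monodromy filtrations then exist automatically, and all natural maps preserve weights (§5).
2. **Induction on the number of specializations.** The nearby cycles of a prolongation $\mathcal V[*D]$ are a quotient of another such prolongation on the same space. So we never need admissibility on a smaller stratum (§6).
3. **One Koszul computation.** It gives the $V$-filtration along a monomial in the regular, irregular, pure and mixed cases at once (§4).

We quote only the pure theory, classical linear algebra, resolution of singularities and Beilinson's gluing of ordinary D-modules. From [M15] we take only definitions.

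The first idea is modelled on Deligne's $\ell$-adic argument [D, §1.8]. The use of subquotients and the embedding into a direct image follow [S13] and [M15]. Logarithmic modules are used in related ways in [C] and [DY].

## 2. Definitions and quoted results

### 2.1 Triples

We use the language of [Sa05] and [M11]. The ring $R$ is generated over $\mathcal O=\mathcal O_{\mathbb C_\lambda\times X}$ by the $\eth_i=\lambda\partial_i$. A *triple* $(\mathcal M',\mathcal M'',C)$ consists of two $R$-modules and a sesquilinear pairing over $|\lambda|=1$. Triples form an abelian category. Conditions on modules are imposed on both components, and *strict* means torsion-free over $\mathcal O_{\mathbb C_\lambda}$. The Tate twist $T(a)$, $a\in\frac12\mathbb Z$, lowers weights by $2a$.

For $u=(a,\alpha)\in\mathbb R\times\mathbb C$ put
$$p(\lambda,u)=a+2\operatorname{Re}(\lambda\bar\alpha),\qquad e(\lambda,u)=\alpha-a\lambda-\bar\alpha\lambda^2 .$$
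A module strictly specializable along a coordinate $t$ has a $V$-filtration near each $\lambda_0$. The piece $\operatorname{Gr}^V_b$ is the sum of strict modules $\psi_u$ with $p(\lambda_0,u)=b$, on which $-\eth_tt+e(\lambda,u)$ is nilpotent. This operator gives $N$. The map $t$ is injective on $V_{<0}$, and $V_0$ generates the module.

We write $\psi_{t,u}T$ for the nearby cycles of $T(*t)$, and omit $u$ when $u=(-1,0)$. The triple $\phi_tT$, recalled in §3, has underlying modules $\psi_0$. The operators $\eth_t$ and $t$ give
$$\psi_tT(\tfrac12)\xrightarrow{\rm can}\phi_tT\xrightarrow{\rm var}\psi_tT(-\tfrac12).$$
A general function $f$ is treated through its graph embedding $\iota_f$. We identify a strict triple with its image under a closed embedding. For *generic* $\lambda$, meaning outside a countable set, these constructions specialize to the usual exact functors on holonomic D-modules.

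A *specialization along $f$* is one of the following functors.

- The *plain* one is $\phi_f\oplus\bigoplus_u\psi_{f,u}$, with $u$ taken modulo $\mathbb Z$.
- A *twisted* one pulls $\iota_fT(*t)$ back by $t=t_q^q$, tensors with the exponential triple $\mathcal E^{-\mathfrak a}$ for some $\mathfrak a\in\mathbb C[t_q^{-1}]$, and applies $\bigoplus_u\psi_{t_q,u}$.

The category $\mathrm{MTW}(X)$ of *pre-mixed* twistor D-modules consists of filtered triples $(T,W)$ with $\operatorname{Gr}^W_wT$ polarizable pure of weight $w$. An object is a *variation* if its graded pieces are locally free over $\mathcal O$.

Given a specialization $\Phi$, call $T\in\mathrm{MTW}(X)$ *$\Phi$-admissible* if:

- $\Phi$ is defined on each $W_kT$, and $\Phi W_kT\to\Phi T$ has strict cokernels;
- $N$ has a relative monodromy filtration on $(\Phi T,\Phi W)$;
- in the plain case, can and var preserve these filtrations.

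Then $\Phi T\in\mathrm{MTW}(X)$, by (R3) and (P1) below. A *mixed twistor D-module* is an object that is admissible for all specializations on all open sets, and whose specializations of smaller support are again mixed twistor D-modules.

### 2.2 Admissible variations

Locally $X$ is a polydisc, which we shrink freely, and $D=\bigcup_{i\le\ell}D_i$ with $D_i=\{z_i=0\}$. Put $D_I=\bigcap_{i\in I}D_i$ and $D_I^\circ=D_I\setminus\bigcup_{j\notin I}D_j$.

An *admissible variation* $(\mathcal V,L)$ is a filtered smooth $R(*D)$-triple. Locally it is the descent, under a Kummer covering, of an *unramified* one, that is, one satisfying the following.

**(A0)** Each $\operatorname{Gr}^L_w\mathcal V$ is the canonical prolongation of a good wild harmonic bundle, placed in weight $w$.

**(A1)** Near each $\lambda_0$, both modules have parabolic lattices $Q_b$, $b\in\mathbb R^\ell$, inducing those of $\operatorname{Gr}^L\mathcal V$. (Our $b$ is the index of [M15] minus $1$.) They have these properties.

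- Locally the family is a direct sum of families $z^{-\lfloor b-a\rfloor}\mathcal O$.
- Its completion at any point splits as $\bigoplus_{\mathfrak a}\widehat Q_{b,\mathfrak a}$, where the connection minus $d\mathfrak a$ is logarithmic.
- The irregular values $\mathfrak a$ form a *good set*: each nonzero $\mathfrak a$ or $\mathfrak a-\mathfrak b$ is a unit times a negative monomial, and the pole divisors of the differences are totally ordered.
- The graded lattices along $D_i$ are sums of bundles $\operatorname{Gr}^i_uQ$ with $p(\lambda_0,u)=b_i$. On these, the logarithmic part of $-\eth_iz_i+e(\lambda,u)$ is a nilpotent operator $N_i$.

**(A2)** Over $D_i^\circ$, the operator $N_i$ has a relative monodromy filtration on $(\operatorname{Gr}^i_uQ,L)$.

### 2.3 Quoted results

**Relative monodromy filtrations** [SZ], [K, §3], [S90, §1]. Let $(C,L)$ be a finitely filtered object of an abelian category, with a nilpotent $N:C\to C(-1)$ preserving $L$. A relative monodromy filtration $M=M(N;L)$ is lowered by $2$ by $N$, and induces on $\operatorname{Gr}^L_k$ the monodromy filtration centred at $k$.

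- **(R1)** It is given by Deligne's formulas, which use only sums, images and inverse images. So it is unique and functorial, and its existence can be tested by an exact faithful functor. For vector spaces it is compatible with tensor products and duals.
- **(R2)** Suppose $C=L_kC$ and $M$ exists on $A=L_{k-1}C$. Then it exists on $C$ if and only if, for each $j>0$, the following map induced by $N^j$ vanishes:
$$\ker(N^j|\operatorname{Gr}^L_kC)\longrightarrow A(-j)\big/\big(N^jA+(M_{k-j-1}A)(-j)\big).$$
- **(R3)** If $M$ exists, then $\operatorname{Gr}^MC\cong\operatorname{Gr}^M\operatorname{Gr}^LC$.

**Lefschetz modules.** A *Lefschetz module of weight $w$* is a finite-dimensional graded complex vector space $G$ with commuting operators $N_i$ of degree $-2$ that admits a polarization. A polarization is a nondegenerate Hermitian form $S$, pairing $G_{w+k}$ with $G_{w-k}$, for which the $N_i$ are self-adjoint. For every positive combination $N$ of the $N_i$, the map $N^k:G_{w+k}\to G_{w-k}$ must be bijective, and $(-1)^{k(k-1)/2}S(x,N^kx)$ must be positive on primitive vectors.

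These are split nilpotent orbits. They are stable under sums, summands, duals and tensor products.

- **(L1)** The piece $\operatorname{Gr}_k$ of the monodromy filtration of $N_j$, centred at $w$, is Lefschetz of weight $k$ for the remaining $N_i$ [CK], [CKS86].
- **(L2)** The quotient $G/\ker N_j$ is Lefschetz of weight $w+1$ [CKS87, 1.16], [KK].
- **(L3)** Let $\xi_i\in N_iG$ be homogeneous of a common degree $\ge w$, with $N_i\xi_j=N_j\xi_i$. Then $\xi_i=N_i\eta$ for a single $\eta$ [CKS87, 1.13], [KK].
- **(L4)** Let $P$ be a nonempty set of indices, $m_i>0$ and $\deg s=-2$. Then $G[s]/\prod_{i\in P}(N_i-m_is)$ is Lefschetz of weight $w-|P|+1$ for $s$ and all the $N_i$ [S90, 3.19 and Appendix], [M07, 3.132].

**The pure theory** [Sa05], [Sa09], [M07], [M11].

- **(P1)** Polarizable pure objects of weight $w$ form a semisimple abelian category, decompose by strict support, and have no nonzero maps to pure objects of smaller weight. Hence $\mathrm{MTW}$ is abelian and its morphisms are strict for $W$. Every specialization of a pure object lies in $\mathrm{MTW}$, with the monodromy filtration centred at $w$. Moreover $\phi=\operatorname{im}{\rm can}\oplus\ker{\rm var}$.
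- **(P2)** On a strictly specializable module, any coherent filtration satisfying the eigenvalue condition is contained in $V$. A morphism with strict cokernels on all $\psi_u$ is $V$-strict; its kernel, image and cokernel are strictly specializable, and $\psi_u$ commutes with them. For projective $\pi$, write $\pi^j=\mathcal H^j\pi_\dagger$. If all $\pi^j\psi_u$ are strict, then $\pi^j$ preserves strict specializability and commutes with $\psi_u$, including the pairings on nearby cycles.
- **(P3)** If $T$ is pure of weight $w$, then $\pi^jT$ is pure of weight $w+j$. The monodromy filtration of $\Phi T$ induces that of $\Phi\pi^jT$, after a shift by $j$ [Sa05, Ch. 6], [M11, Ch. 18].
- **(P4)** The canonical prolongation of a good wild harmonic bundle satisfies (A1). It commutes with pull-back and with rank-one twists that preserve goodness. It is the localization of a pure object of strict support $X$. On $D_I^\circ$, the iterated nearby cycles along the $z_i$, $i\in I$, form a variation with the monodromy filtration $W$ of $\sum N_i$. The $N_i$ are morphisms, and $\operatorname{Gr}^W$ is Lefschetz of weight $w$ at each point [M07], [M11, Chs. 11, 12, 19].

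## 3. One function

The lemmas of this section are twistor forms of results of Beilinson [B] and Saito [S90, §2]. They have counterparts in [M15]. We include proofs.

**Lemma 1.** *Let $T$ be a strictly specializable $R(*t)$-triple.*

*(a) There are strictly specializable triples $T[!t]$ and $T[*t]$ with localization $T$, on which can, respectively var, is bijective. They are functorial, and exact on $V$-strict sequences. Any strictly specializable $T_1$ with localization $T$ has natural maps $T[!t]\to T_1\to T[*t]$. The first (second) is an isomorphism exactly when can (var) is bijective for $T_1$.*

*(b) A pairing between strictly specializable modules, one of which is generated by $V_{<0}$, is determined by its restriction to $t\ne0$.*

*(c) If $N$ has strict cokernels on $\psi_tT$, then*
$$\operatorname{coker}(T[!t]\to T[*t])\cong\operatorname{coker}\big(N:\psi_tT(\tfrac12)\to\psi_tT(-\tfrac12)\big).$$

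*Proof.* Put $\mathcal M[*t]=R\otimes_{V_0R}V_0\mathcal M$ and $\mathcal M[!t]=R\otimes_{V_0R}V_{<0}\mathcal M$. If $t$ is injective on $\Gamma$, the order in $\eth_t$ filters $R\otimes_{V_0R}\Gamma$ with graded pieces $\Gamma$ and $\eth_t^j(\Gamma/t\Gamma)$, $j\ge1$. This gives specializability, exactness, the bijectivity of var or can, and the inclusion $\mathcal M[*t]\subset\mathcal M$.

Any strictly specializable extension of $\mathcal M$ has the same $V_{<0}$ and is generated by $V_0$. This gives the natural maps. They are bijective when they are bijective on $\psi_0$, which also shows that the construction is independent of $\lambda_0$.

For (b), let $C$ vanish off $t=0$, and let $m'\in V_{<0}$, say in the first module. A power of $t$ kills $C(m',m'')$. By the Bernstein relation of $m'$, so does a product of operators $-\eth_tt+e(\lambda,u)$ with $p(\lambda_0,u)<0$. On distributions supported on $t=0$, the eigenvalues of $\eth_tt$ are $e(\lambda,(j,0))$ with $j\ge0$. So $C(m',m'')$ vanishes for generic $\lambda$, and for all $\lambda$ by continuity.

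To extend the pairing of $T$, take $m'\in V_{b'}$ near $\lambda_0$ and $m''\in V_{b''}$ near $-\lambda_0$. Their Bernstein relations continue $|t|^{2\sigma}C(m',m'')$ meromorphically in $\sigma$. For generic $\lambda$, they confine its poles to the points $\sigma=-e(\lambda,u)/\lambda$ with both $p(\lambda_0,u)\le b'$ and $p(-\lambda_0,u)\le b''$. The real part of such a point is the average of these two values of $p$.

So if $b'+b''<0$ there is no pole at $\sigma=0$, and Cauchy's formula extends this to all $\lambda$. The value at $\sigma=0$ is $V_0R$-sesquilinear, so it induces a pairing on the induced modules. This defines $T[*t]$ on $(\mathcal M'[!t],\mathcal M''[*t])$, and likewise $T[!t]$. All compatibilities of pairings follow from (b).

For (c), the kernel of $\mathcal M'[!t]\to\mathcal M'[*t]$ is generated by the elements $\eth_t\otimes m'-1\otimes\eth_tm'$ with $m'\in V_{-1}$ and $\eth_tm'\in V_{<0}$. For $m''\in V_{-1}$, such an element pairs with $t^{-1}m''$ to give
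$$\lambda\sigma|t|^{2\sigma-2}C(m',m'')\big|_{\sigma=0}.$$
This is $\lambda$ times the residue that defines the pairing of $\psi_tT$. ∎

**Beilinson's functors.** Let $J^{a,b}$ be the sum of the Tate triples $\mathbb T(j)$, $a\le j<b$, with connection twisted by $t^s$ and pairing by $|t|^{2s}$. Here $s$ is the nilpotent shift $j\mapsto j+1$. This is an admissible variation. Write $T_J^\star=(T\otimes J)[\star t]$ for $\star\in\{!,*\}$.

The nearby cycles of $T\otimes J^{0,r}$ are $\psi_tT[s]/s^r$, with nilpotent operator $N-s$. The logarithmic terms do not affect the pairing, since derivatives in $\sigma$ have no residue. So for $r\gg0$, Lemma 1(c) gives the first formula below, and the second is a definition:
$$\psi_tT(a-\tfrac12)=\operatorname{coker}(T^!_{J^{a,r}}\to T^*_{J^{a,r}}),\qquad \Xi_tT=\operatorname{coker}(T^!_{J^{1,r}}\to T^*_{J^{0,r}}).\tag1$$
Dually, both are kernels of the analogous maps formed with the $J^{-r,a}$. There are exact sequences
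$$0\to T[!t]\to\Xi_tT\to\psi_tT(-\tfrac12)\to0,\qquad 0\to\psi_tT(\tfrac12)\to\Xi_tT\to T[*t]\to0.\tag2$$
For a strictly specializable $R$-triple $T$, the triple $\phi_tT$ is by definition the middle cohomology of
$$T[!t]\to\Xi_tT\oplus T\to T[*t].\tag3$$
A diagram chase gives $\ker{\rm var}=\ker(T\to T[*t])$. Finally, $\psi_{t,u}T=\psi_t(T\otimes\mathcal L_u)$ for a rank-one tame harmonic bundle $\mathcal L_u$ on $\mathbb C^*$.

**Lemma 2.** *Subobjects and quotients in $\mathrm{MTW}$ of a $\Phi$-admissible object are $\Phi$-admissible, and $\Phi$ is exact on them.*

*Proof.* A short exact sequence in $\mathrm{MTW}$ splits on $\operatorname{Gr}^W$. Let $\mathcal M\to\mathcal Q$ be one of its two surjections of modules, twisted if $\Phi$ is twisted. Let $U$ be the image of $V$.

The filtration that $U$ induces on $\operatorname{Gr}^W\mathcal Q$ contains $V$ by the splitting, and is contained in $V$ by (P2). Hence $U$ is a $V$-filtration, compatible with $W$. The map $V_b\mathcal M\to U_b\mathcal Q$ is surjective on $\operatorname{Gr}^W$, so the same conclusion holds for the kernel.

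Thus $\Phi$ gives an exact sequence of filtered triples that splits on graded pieces. Induct on the length of $W$. The obstructions (R2) are functorial, and their sources surject onto those for the quotient. So they vanish for the quotient. For the subobject, argue in the opposite category. By strictness in $\mathrm{MTW}$ the new filtrations are the induced ones, so can and var preserve them. ∎

**Lemma 3.** *For projective $\pi$, the functor $\pi^j$ preserves $\mathrm{MTW}$ and $\Phi$-admissibility. On $\Phi$-admissible objects, $\Phi\pi^j\cong\pi^j\Phi$ in $\mathrm{MTW}$.*

*Proof.* Filter $\pi^jT$ by $W_{k+j}=\operatorname{im}\pi^jW_kT$. By (P1) and (P3), the weight spectral sequence degenerates at $E_2$ and has pure terms. So $\pi^jT\in\mathrm{MTW}$.

If $T$ is $\Phi$-admissible, the same applies to the $\Phi(W_aT/W_bT)$. Their direct images and the maps between them therefore lie in $\mathrm{MTW}$. By (P2), the steps of $W$ on $\pi^jT$ are strictly specializable with strict cokernels, and $\Phi$ commutes with $\pi^j$ on modules.

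The object $\operatorname{Gr}^W_{k+j}\pi^jT$ is a quotient of the pure subobject $\operatorname{im}(\pi^jW_kT)$ of $\pi^j\operatorname{Gr}^W_kT$. Both the inclusion and the quotient map split. So by (P3), the weight filtration of $\pi^j\Phi T$ induces the monodromy filtration on each graded piece. It is therefore the relative monodromy filtration, and can and var preserve it.

It remains to compare the pairings on $\phi$. By Lemma 1(a), $\pi^j$ commutes with $T\mapsto T_J^\star$. The resulting map $\Xi\pi^jT\to\pi^j\Xi T$ is bijective after localization. It is also bijective on $\psi_0$, since $\psi_0\Xi T$ is naturally two copies of $\psi T$. Hence $\pi^j$ carries (3) to the complex (3) for $\pi^jT$. That complex has only middle cohomology, so $\pi^j\phi T\cong\phi\pi^jT$. ∎

**Lemma 4.** *Let $T_1,T_2\in\mathrm{MTW}$ be admissible for the plain specialization along $g$. Suppose can is surjective for $T_1$ or var is injective for $T_2$. If a morphism of triples $F:T_1\to T_2$ preserves $W$ off $g=0$, it preserves $W$.*

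*Proof.* By (R1), $\psi_gF$ is a morphism in $\mathrm{MTW}$. By the hypothesis on can or var, so is $\phi_gF$.

The composite $F':W_kT_1\to T_2/W_kT_2$ has $\psi_gF'=0$. So $\phi_gF'$ factors through a morphism from $\operatorname{coker}{\rm can}$ to $\ker{\rm var}$. By (P1) and dévissage, these have weights $\le k$ and $>k$ respectively. Hence $\phi_gF'=0$. Then $F'$ maps $V_0$ into the $t$-torsion of $V_{<0}$, which is zero, so $F'=0$. ∎

## 4. Normal crossings

### 4.1 Prolongations

Let $\mathcal M$ underlie an admissible variation, and put $\Lambda_b=R(\log D)\cdot Q_b$. In the unramified case its completion at any point is
$$\widehat{\mathcal O}\otimes\Lambda_b=\bigoplus_{\mathfrak a}\widehat Q_{b,\mathfrak a}\,(*\,\text{poles of }\mathfrak a).\tag4$$
Indeed, if $\mathfrak a$ has a pole along $D_i$, then $z_i\partial_i\mathfrak a$ is a unit times the same negative monomial as $\mathfrak a$.

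Let $\eta>0$ be small. By faithful flatness, (4) gives the following.

- $\Lambda_b$ is $\mathcal O$-flat, and $z_i\Lambda_b=\Lambda_{b-e_i}$.
- $\Lambda_b/\Lambda_{b-\eta e_i}$ is a sum of modules $\operatorname{Gr}^i_u\Lambda$ with $p(\lambda_0,u)=b_i$. Each is flat over $\mathcal O/z_i$, and $-\eth_iz_i+e(\lambda,u)$ is nilpotent on it.
- Each family $\operatorname{Gr}^i_u\Lambda$ has the same properties on $D_i$, and so on.
- On $D_I^\circ$, the iterated quotient $\operatorname{Gr}^I_{\mathbf u}\Lambda$ is the summand $\mathfrak a=0$ of the bundle $\operatorname{Gr}^I_{\mathbf u}Q$.
- These constructions commute with $\operatorname{Gr}^L$.

The ramified case follows by taking Galois invariants.

For $\varepsilon\in\{!,*\}^\ell$, put $c_i=0$ if $\varepsilon_i=*$ and $c_i=-\eta$ otherwise. Write $\operatorname{Ind}=R\otimes_{R(\log D)}(-)$ and $\mathcal M[\varepsilon]=\operatorname{Ind}\Lambda_c$.

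**Lemma 5.** *The module $\mathcal M[\varepsilon]$ is strict, and its formation commutes with $\operatorname{Gr}^L$. Suppose $g^{-1}(0)=\bigcup_{i\in K}D_i$ and $\varepsilon_i=\star$ for all $i\in K$. Then $\mathcal M[\varepsilon]$ is strictly specializable along $g$ and equals $\mathcal M[\varepsilon][\star g]$. Also $\psi_{z_i,u}\mathcal M[\varepsilon]$ is induced in the same way from $\operatorname{Gr}^i_u\Lambda$, and the lemma applies to it in turn.*

*Proof.* The logarithmic Spencer complex computes the derived functor of $\operatorname{Ind}$ on a module $\Gamma$. Its graded complex for the order filtration is the Koszul complex of
$$z_1\xi_1,\dots,z_\ell\xi_\ell,\ \xi_{\ell+1},\dots,\xi_n$$
on $\Gamma[\xi]$. For flat $\Gamma$, this sequence followed by any $\lambda-\lambda_1$ is regular. This proves the first sentence.

Choose coordinates with $g=z^m$, and put $\theta=-\eth_tt$. The generator $\delta$ of the graph embedding satisfies
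$$t\delta=g\delta,\qquad z_i\eth_i\delta=m_i\theta\delta\quad(i\le\ell),\qquad \eth_j\delta=0\quad(j>\ell).$$
So $U(\Gamma)=\operatorname{Ind}(\Gamma[\theta]\delta)$ is a $V_0R$-module, coherent if $\Gamma$ is. Moreover
$$\iota_g\operatorname{Ind}\Gamma=R\otimes_{V_0R}U(\Gamma),\tag5$$
because both sides are generated by $\Gamma\delta$ with the same relations.

Replace $c_i$ by $0$ for $i\in K$, and put $U_b=U(\Lambda_{c+bm})$. Then $t:U_b\to U_{b-1}$ is bijective, and $\varinjlim U_b=\iota_g\mathcal M[\varepsilon](*t)$.

The quotient $\Lambda_{c+bm}/\Lambda_{c+(b-\eta)m}$ is a successive extension of modules $\Gamma=\operatorname{Gr}^i_u\Lambda$ with $i\in K$ and $p(\lambda_0,u)=bm_i$. Give $\theta$ order one. The graded Spencer complex of $\Gamma[\theta]\delta$ is then the Koszul complex of the $z_j\xi_j-m_j\theta$ ($j\le\ell$) and $\xi_j$ ($j>\ell$). Since $z_i\Gamma=0$ and $m_i\ne0$, this sequence is equivalent to
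$$\theta,\qquad z_j\xi_j\quad(j\le\ell,\ j\ne i),\qquad \xi_j\quad(j>\ell).$$
Followed by $\lambda-\lambda_1$, it is regular on $\Gamma[\xi,\theta]$. Hence $U_{<b}\to U_b$ is injective with strict cokernel.

The operator $\eth_iz_i$ kills $1\otimes\Gamma[\theta]\delta$, so $\theta+e(\lambda,u/m_i)$ is nilpotent on $U(\Gamma)$. Thus $U$ is the $V$-filtration, and (5) identifies $\iota_g\mathcal M[\varepsilon]$ with the module of Lemma 1.

Finally, for $g=z_i$ the module $\Gamma[\theta]\delta$ is freely generated by $\Gamma$ under $\eth_iz_i$. So $U(\Gamma)$ is the direct image of the module induced from $\Gamma$ on $D_i$. ∎

Define triples on $X$ by
$$\mathcal V[*D]=\mathcal V[*(z_1\cdots z_\ell)],\qquad \mathcal V[\varepsilon]=\mathcal V[*D]\Big[!\prod_{\varepsilon_i=!}z_i\Big].$$
By Lemma 1(b), applied to each coordinate in turn, the pairing is the unique extension of that of $\mathcal V$. So these are the prolongations of [M15].

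They are functorial, and there are natural maps $\mathcal V[\varepsilon]\to\mathcal V[\varepsilon']$ for $\varepsilon\le\varepsilon'$, where $!<*$. After inverting $g$, they commute with tensoring by a smooth $R(*g)$-triple, because $\Lambda$ and $\operatorname{Ind}$ do.

### 4.2 Limits

For an ordered set $I=\{i_1,\dots,i_r\}$, put
$$H_{I,\mathbf u}(\mathcal V)=\psi_{z_{i_r},u_r}\cdots\psi_{z_{i_1},u_1}\mathcal V[\varepsilon]\big|_{D_I^\circ}.$$
Its modules are the bundles $\operatorname{Gr}^I_{\mathbf u}\Lambda$, so it does not depend on $\varepsilon$.

The next result is the twistor form of [K, Theorem 4.4.1]. Our variant of Kashiwara's argument needs purity only for pure objects and only in degree one.

**Proposition 6.** *On $H=H_{I,\mathbf u}(\mathcal V)$, the filtration $W=M(\sum N_i;L)$ exists. It makes $H$ a variation, and each $N_i$ is a morphism.*

*Proof.* Let $B=\operatorname{Gr}^L_kH$ be the top graded piece and $A=L_{k-1}H$. The claim holds for $B$ by (P4), and for $A$ by induction. Fix $x\in D_I^\circ$ and a generic $\lambda$. A subscript $\lambda$ denotes the fibre of the second module at $(\lambda,x)$. We omit Tate twists.

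It suffices to find a linear section $\rho:B_\lambda\to H_\lambda$ such that every $\xi_i=N_i\rho-\rho N_i$ lowers $W$ by $2$. Indeed, $WA_\lambda+\rho WB_\lambda$ is then the required filtration on $H_\lambda$. The obstructions (R2) are maps between variations that vanish on these fibres, so they vanish. Then (R3) shows that $H$ is a variation.

*Step 1: each $M^i=M(N_i;L)$ exists on $H_\lambda$.* At $\lambda$, the localization of $\operatorname{Gr}^i_{u_i}\Lambda$ is a meromorphic connection on $D_i$. Restriction to $D_i^\circ$ is exact and faithful, so $M^i$ exists on it by (A2) and (R1). The space $H_\lambda$ is obtained from it by exact functors.

*Step 2: reduction to a weight estimate.* Consider the mixed twistor structure $E=B_x^\vee\otimes A_x$. It satisfies $L_{-1}E=E$, and $\operatorname{Gr}^W\operatorname{Gr}^L_jE$ is Lefschetz of weight $j$. By (R1), each $M^i$ exists on $E$ as a filtration by mixed twistor structures. So
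$$Z(E)=\frac{\{(\xi_i)\in E^I:\ N_i\xi_j=N_j\xi_i,\ \ \xi_i\in N_iE+M^i_{-2}E\}}{\{(N_iy)_i:\ y\in E\}}$$
is a mixed twistor structure.

Any section $\rho$ gives a class in $Z(E)_\lambda$: to check the condition on $\xi_i$, compare $\rho$ with a section that preserves $M^i$. Changing $\rho$ adds an arbitrary element of the denominator. So it suffices to show that $Z(E)$ has weights $\le-2$.

*Step 3: dévissage.* Let $E''=E/E'$ be the top graded piece of $(E,L)$. We claim that $Z(E')\to Z(E)\to Z(E'')$ is exact. This amounts to
$$E'\cap(N_iE+M^i_{-2}E)=N_iE'+M^i_{-2}E'.$$
Suppose $N_iy+m\in E'$ with $m\in M^i_{-2}E$. On $E''$ the filtration $M^i$ is a monodromy filtration with negative centre, so $N_i^{-1}M^i_{-2}E''=M^i_0E''$. Hence $y\in M^i_0E+E'$, and the claim follows.

*Step 4: the pure case.* We may now assume $E=\operatorname{Gr}^L_jE$ with $j\le-1$. By (L3), the kernel of $Z(E)\to\bigoplus_i\operatorname{coker}N_i$ has weights $\le j-1\le-2$.

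The image in $\operatorname{coker}N_i$ lies in $M^i_{-2}$, and the cocycle relation shows that every operator $N_{i'}$ kills it. By (L1), $\operatorname{Gr}^{M^i}_a\operatorname{coker}N_i$ gives a Lefschetz module of weight $a$, so the common kernel on it has weights $\le a$. Hence the image also has weights $\le-2$. ∎

**Corollary 7.** *Let $\mathcal V$ be unramified and admissible, and let $\pi:(X',D')\to(X,D)$ be a map of normal crossing pairs with $\pi^{-1}D\subset D'$. Then $\pi^*\mathcal V(*D')$ is admissible.*

*Proof.* Condition (A0) follows from (P4). The usual pull-back of parabolic lattices, computed in a frame adapted to the lattices and to $L$, satisfies (A1).

Let $x'$ be a smooth point of $D'$ over $x\in D_I^\circ$, and let $m_i>0$ be the order of $\pi^*z_i$ there for $i\in I$. The graded lattices at $x'$ are sums of fibres of the $\operatorname{Gr}^I_{\mathbf u}Q$, with nilpotent operator $\sum m_iN_i$. These fibres are sums of fibres of the $H_{I,\mathbf u}(\mathcal V\otimes\mathcal E^{-\mathfrak a})$, where $\mathfrak a$ runs over the irregular values at $x$.

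An exponential twist that preserves goodness preserves admissibility, since it changes neither lattices nor residues. So Proposition 6 applies. Its filtration $W$ is also $M(\sum m_iN_i;L)$, by hard Lefschetz on $\operatorname{Gr}^L$. This is (A2). ∎

Likewise, by (P4) and (R1), $\mathcal V\otimes g^*(\mathcal L_u\otimes J^{a,b})$ is admissible whenever $g^{-1}(0)\subset D$.

## 5. Framed triples

We work on the polydisc. A *word* $\omega$ is a composite of functors $\phi_{z_i}$ or $\psi_{z_i,u_i}$, one for each $i$ in an ordered set $I$, which may be empty.

**Definition.** A *framed triple* is a strict coherent triple $T$ on which all words are defined and have strict values, together with a filtration $W$ on each $\omega T|_{D_I^\circ}$. This filtration must make it a variation on which the $N_i$, $i\in I$, are morphisms. Framed morphisms preserve these filtrations.

No compatibility between different words is required, and $T$ itself carries no filtration.

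The triple $\mathcal V[\varepsilon]$ is framed. Indeed, can or var identifies each $\phi_{z_i}$ with $\psi_{z_i}(\pm\frac12)$. So $\omega\mathcal V[\varepsilon]|_{D_I^\circ}$ is a Tate twist of some $H_{I,\mathbf u}(\mathcal V)$, and we use Proposition 6.

Morphisms of admissible variations give framed morphisms, by (R1). The map $\mathcal V[\varepsilon]\to\mathcal V[\varepsilon']$ is also framed: under $\omega$ it becomes the product of the $N_i$ for which $\phi_{z_i}$ occurs in $\omega$ and $\varepsilon_i\ne\varepsilon'_i$.

**Lemma 8.** *Framed triples form an abelian category, and all words are exact on it.*

*Proof.* Let $F$ be a framed morphism. We show by descending induction on the length of $\omega$ that $\omega F$ has strict cokernels. By induction and (P2), each cokernel is strictly specializable along every $z_i$ with $i\notin I$. It is strict on $D_I^\circ$, where $\omega F$ is a morphism of variations.

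If it were not strict, some nonzero $\lambda$-torsion section would be killed by one of these $z_i$. Such a section lies in $V_{<0}$, since $\operatorname{Gr}^V$ is strict. But $z_i$ is injective there.

By (P2), words therefore commute with $\ker F$ and $\operatorname{coker}F$. Give these the induced framings. Image and coimage agree by strictness in $\mathrm{MTW}$. ∎

For $x\in D_I^\circ$, let $G_{\omega,x}T$ be the fibre at $(1,x)$ of the second module of $\operatorname{Gr}^W\omega T$. This is an exact functor to graded vector spaces with operators $N_i$.

Call a framed triple *pure of weight $w$* if the triple is polarizable pure of weight $w$ and every $G_{\omega,x}T$ is Lefschetz of weight $w$. A *weight filtration* is a finite filtration by framed subobjects with $\operatorname{Gr}_w$ pure of weight $w$. A framed triple that has one is *weighted*.

**Lemma 9.**

*(a) Every framed morphism between weighted objects preserves the weight filtrations. Its kernel and cokernel are weighted. In particular, weight filtrations are unique.*

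*(b) Let $(C,L,N)$ be a filtered framed triple with a nilpotent framed operator. Suppose the monodromy filtration of each $\operatorname{Gr}^L_kC$, centred at $k$, is a weight filtration. Then $M(N;L)$ exists and is a weight filtration.*

*Proof.* (a) Let $F:T\to T'$ be framed, with $T$ and $T'$ pure of weights $w<w'$. It maps each strict-support summand $T_Z$ into $T'_Z$. Put $I=\{i:Z\subset D_i\}$ and $\omega=\prod_{i\in I}\phi_{z_i}$.

Then $T_Z=\omega T_Z$ is a direct summand of $\omega T$ on which the $N_i$ vanish. The framing of $\omega T$ is the monodromy filtration of $\sum N_i$ centred at $w$. So on $D_I^\circ$ we have $T_Z\subset W_w$, and likewise $T'_Z\cap W_w=0$. Thus $F$ vanishes on $T_Z$ generically, hence everywhere.

It follows that framed morphisms preserve weight filtrations. They are therefore morphisms in $\mathrm{MTW}$, and so are strict. It remains to treat the kernel and cokernel of a morphism between pure objects of equal weight. These are direct summands as triples, so their $G_{\omega,x}$ are direct summands of Lefschetz modules. Hence they are pure.

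(b) Induct on the length of $L$. By (a), the source of the obstruction (R2) is weighted with weights $<k+j$, and its target is weighted with weights $\ge k+j$. So the obstruction vanishes. By (R3), $M$ is a weight filtration. ∎

### Nearby cycles of framed triples

Fix $g=(\text{unit})\cdot z^m$. For $J=\mathcal L_u\otimes J^{a,b}$, write $T_J^\star=(T\otimes g^*J)[\star g]$.

First take $T=\mathcal V[*D]$ or $\mathcal V[!D]$. Then $T_J^\star$ has the form $(\mathcal V\otimes g^*J)[\varepsilon]$, so it is framed. By (1), so is $\psi_{g,u}T$.

Given $\omega$, let $P$ be the set of $i$ such that $m_i>0$ and $\phi_{z_i}$ occurs in $\omega$. Tensoring with $g^*J^{0,r}$ adjoins $s$ to each limit and replaces $N_i$ by $N_i-m_is$. The limit filtration is the tensor product filtration, by (R1). So (1) gives
$$G_{\omega,x}\psi_{g,u}T\cong (G_{\omega',x}T)[s]\Big/\prod_{i\in P}(N_i-m_is),\tag6$$
with degrees on the right raised by $|P|-1$. Here $N$ acts by $s$, and $N_i$ by $N_i-m_is$. The word $\omega'$ is obtained from $\omega$ by replacing $\phi_{z_i}$ with $\psi_{z_i}$ for $i\in P$, and shifting exponents by those of $g^*\mathcal L_u$. It does not depend on $T$.

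We want subquotients to inherit this structure, so we make it a definition. A *$g$-framed triple* is a framed triple $T$, strictly specializable along $g$, together with:

- framings of all $T_J^\star$ as triples on $X$, compatible with Tate twists, such that the natural maps $T[!g]\to T\to T[*g]$, $T_J^!\to T_J^*$ and $T_J^\star\to T_{J'}^\star$ are framed;
- isomorphisms (6).

Morphisms must respect these data. By (1)–(3), the triples $\psi_{g,u}T$, $\Xi_gT$ and $\phi_gT$ are framed, as are $N$, can and var. The triples $\mathcal V[\star D]$ and the natural maps between them are $g$-framed.

**Lemma 10.** *The $g$-framed triples form an abelian category. Suppose $T$ has a weight filtration by $g$-framed subobjects. Then $T$ is admissible for the plain specialization along $g$. The relative monodromy filtrations are the weight filtrations of the framed triples $\psi_{g,u}T$ and $\phi_gT$.*

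*Proof.* A morphism $F$ induces framed maps on $\psi_{g,u}$ and $\phi_g$, and these have strict cokernels by Lemma 8. By (P2) and Lemma 1, $\ker F$ and $\operatorname{coker}F$ are strictly specializable along $g$, and $T\mapsto T_J^\star$ commutes with them. They inherit the framings. They also inherit (6), because both sides of (6) are exact. So the category is abelian, and the plain specialization is exact on it.

By Lemma 9 it remains to treat $T$ pure of weight $w$. By (6) and (L4), $G_{\omega,x}\psi_{g,u}T$ is Lefschetz of weight $w$; it is zero if $P$ is empty. By (L1) and (P1), the monodromy filtration of $\psi_{g,u}T$ is then a weight filtration.

Finally, $\phi_gT=\operatorname{im}{\rm can}\oplus\ker{\rm var}$. The first summand is the image of $N:\psi_gT(\frac12)\to\psi_gT(-\frac12)$, whose weight filtration is its monodromy filtration centred at $w$. The second is the framed subobject $\ker(T\to T[*g])$. It is a direct summand of $T$ as a triple, so it is pure. ∎

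The next lemma uses the filtration $N_*L$ of Steenbrink and Zucker [SZ].

**Lemma 11.** *Let $(T,L)$ be a filtered $g$-framed triple. Suppose that for each $k$:*

- *the image $S_k$ of $\operatorname{Gr}^L_kT[!g]\to\operatorname{Gr}^L_kT[*g]$ is pure of weight $k$;*
- *the monodromy filtration of $\psi_g\operatorname{Gr}^L_kT$, centred at $k$, is a weight filtration.*

*Then $T[*g]$ and $T[!g]$ are weighted.*

*Proof.* Let $A_k$ and $B_k$ be the kernel and cokernel of the map defining $S_k$. Put $C_k=\operatorname{coker}(L_kT[!g]\to L_kT[*g])$. By (2), these are kernels and cokernels of $N:\psi_g(\frac12)\to\psi_g(-\frac12)$.

By Lemma 9 they are weighted. The weights of $A_k$ are $<k$, and those of $B_k$ are $>k$. The snake lemma gives an exact sequence $A_k\to C_{k-1}\to C_k\to B_k\to0$. Define
$$W_kT[*g]=\text{the inverse image of }W_kC_k\text{ in }L_kT[*g].\tag7$$
The two weight bounds give an exact sequence
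$$0\to\operatorname{Gr}^W_kC_{k-1}\to\operatorname{Gr}^W_kT[*g]\to S_k\to0.$$

The map $L_kT[!g]\to\operatorname{Gr}^W_kT[*g]$ factors through $\operatorname{Gr}^L_kT[!g]$. It sends $A_k$ into $\operatorname{Gr}^W_kC_{k-1}$, hence to zero by weights. So it splits the sequence canonically, and $\operatorname{Gr}^W_kT[*g]$ is pure. For $T[!g]$, reverse the arrows. ∎

**Proposition 12.** *Let $X$ be any complex manifold, $D=h^{-1}(0)$ a simple normal crossing hypersurface, and $\mathcal V$ admissible. Formula (7) for $h$ makes $\mathcal V[*D]$ an object of $\mathrm{MTW}(X)$. If $g^{-1}(0)\subset D$, then:*

*(a) $\mathcal V[*D]$ is admissible for the plain specialization along $g$, and var is an isomorphism;*

*(b) locally, $\psi_{g,u}\mathcal V[*D](-\frac12)$ is a quotient in $\mathrm{MTW}$ of $\big(\mathcal V\otimes g^*(\mathcal L_u\otimes J^{0,r})\big)[*D]$ for $r\gg0$.*

*Proof.* First work on a polydisc, and filter $T=\mathcal V[*D]$ by the $(L_k\mathcal V)[*D]$. The image $S_k$ of $(\operatorname{Gr}^L_k\mathcal V)[!D]\to(\operatorname{Gr}^L_k\mathcal V)[*D]$ is $h$-framed. Its underlying triple is the pure object of (P4), since that object has can surjective and var injective.

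Each $G_{\omega,x}S_k$ is the image of a product of operators $N_i$ on a Lefschetz module. By (L2), counting the Tate twists, it is Lefschetz of weight $k$. So $S_k$ is pure. Since $\psi_hS_k=\psi_h\operatorname{Gr}^L_kT$, Lemmas 10 and 11 show that $T$ is weighted.

The filtration (7) and the splitting of its graded pieces are canonical, so they glue over $X$. The $C_k$ lie in $\mathrm{MTW}(X)$ by (P1) and (R3), and the $S_k$ are globally polarizable by (P4). Thus $T\in\mathrm{MTW}(X)$.

Formula (7) and Deligne's formulas build $W$ by kernels, images and sums from the triples $(L_j\mathcal V\otimes h^*J^{a,b})[\star D]$ and the natural maps between them. Locally all of these are $g$-framed. So $W$ is a filtration by $g$-framed subobjects, and Lemmas 10 and 5 give (a). The surjection (1) is a framed morphism between weighted objects, so Lemma 9(a) gives (b). ∎

## 6. Prolongations are mixed twistor D-modules

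Put $\mathrm{MTM}_0=\mathrm{MTW}$. Let $\mathrm{MTM}_{k+1}$ consist of the $T\in\mathrm{MTW}$ such that, for every specialization $\Phi$ on every open set, $T$ is $\Phi$-admissible and $\Phi T\in\mathrm{MTM}_k$.

For an object of $\mathrm{MTW}(X)$, membership in $\mathrm{MTM}_k$ is a local condition. By Lemmas 2 and 3, each $\mathrm{MTM}_k$ is closed under subquotients and projective direct images, as well as under sums and Tate twists. The intersection $\mathrm{MTM}_\infty$ is closed under all specializations. By Noetherian induction on supports, its objects are mixed twistor D-modules.

**Theorem B.** *For an admissible variation $\mathcal V$ on the polydisc, every $\mathcal V[\varepsilon]$ is weighted and lies in $\mathrm{MTM}_\infty$. The natural maps between such prolongations preserve weights.*

*Proof.* We first show by induction on $k$ that $T=\mathcal V[*D]$ lies in $\mathrm{MTM}_k$, for all $X$ and $\mathcal V$ at once. The case $k=0$ is Proposition 12.

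Assume the claim for $k$. Fix a point, a function $f\not\equiv0$ near it, and a specialization $\Phi$ along $f$ with data $(q,\mathfrak a)$. In the plain case take $q=1$ and $\mathfrak a=0$. Put $h_0=z_1\cdots z_\ell$ and $h=fh_0$.

*Step 1: resolution.* Pass to a Kummer covering on which $\mathcal V$ is unramified, adjoin a $q$-th root $\tau$ of $f$, and resolve singularities and indeterminacies. This gives a projective map $\pi:X'\to X$ such that:

- $\pi$ is finite étale over $h\ne0$;
- $D'=(h\pi)^{-1}(0)$ has simple normal crossings;
- for each irregular value $\mathfrak b$ of $\mathcal V$ and each $\zeta^q=1$, the function $\pi^*\mathfrak b-\mathfrak a(\zeta\tau)$ is a morphism to $\mathbb P^1$.

By Corollary 7, $\mathcal V'=\pi^*\mathcal V(*D')$ is admissible. By the last condition, so is each $\mathcal V'_\zeta=\mathcal V'\otimes\mathcal E^{-\mathfrak a(\zeta\tau)}$. Put $T'=\mathcal V'[*D']$.

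*Step 2: $T'$ is $\Phi$-admissible and $\Phi T'\in\mathrm{MTM}_k$.* In the plain case this follows from Proposition 12 and the induction hypothesis.

In the twisted case, the pull-back of the graph of $\tau^q$ splits, off $t_q=0$, into the graphs of the $\zeta\tau$. So the twisted triple is
$$\bigoplus_\zeta\iota_{\zeta\tau}\mathcal V'_\zeta[*D'](*t_q).$$
The filtrations agree, because off $\tau=0$ formula (7) commutes with tensoring by a smooth rank-one triple. Now apply Proposition 12 and the induction hypothesis to each summand.

*Step 3: $T$ embeds in $T^+=\pi^0T'$.* Let $P_0=\pi^0\mathcal O[*D']$, where $\mathcal O$ is the trivial variation. By Proposition 12 and Lemma 3, $P_0=P_0[*h]$ and $T^+=T^+[*h_0]$.

Pull-back and trace define a morphism of triples $\mathcal O_X(*h)\to P_0(*h)$. The pure object $\mathcal O_X$ is strictly specializable along $h$, so Lemma 1 extends this morphism to $\mathcal O_X\to P_0$. Tensoring with $\mathcal V$ and using the projection formula gives $\mathcal V\to T^+(*h_0)$. Lemma 1 extends this in turn to $F:T\to T^+$.

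Off $h=0$, the morphism $F$ is injective and preserves $W$. On $X\setminus D$ the triple $W_jT$ is smooth. A morphism from a smooth triple to a strict one vanishes if it vanishes generically, since a flat bundle has no nonzero submodule or quotient supported on a hypersurface. Applying this to $W_jT\to T^+/W_jT^+$ shows that $F$ preserves $W$ off $D$. By Lemma 4 along $h_0$, it preserves $W$ everywhere.

The second module of $T$ is $\mathcal O$-torsion-free, so the kernel of $F$ in $\mathrm{MTW}$ is zero.

By Step 2 and Lemmas 3 and 2, $T$ is $\Phi$-admissible and $\Phi T\in\mathrm{MTM}_k$. This completes the induction.

*General $\varepsilon$.* Write $\mathcal V[\varepsilon]=T[!g]$ with $g=\prod_{\varepsilon_i=!}z_i$. It is weighted, by Lemmas 10 and 11 with $L=W$. The same holds for $\mathcal V\otimes g^*J^{1,r}$ in place of $\mathcal V$.

So by (1) and Lemma 9, $\Xi_gT$ is a weighted quotient of $(\mathcal V\otimes g^*J^{0,r})[*D]$. By (2) it contains $\mathcal V[\varepsilon]$, which therefore lies in $\mathrm{MTM}_\infty$. The natural maps are framed, so they preserve weights. ∎

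## 7. Proof of Theorem A

**The definition** [M15, §§5.6, 10.1, 10.2]. A *gluing datum* $\mathbf V$ on the polydisc consists of admissible variations $\mathcal V_I$ on the $D_I$, together with maps
$$\psi_{z_i}\mathcal V_I(\tfrac12)\xrightarrow{c_i}\mathcal V_{I\cup i}\xrightarrow{v_i}\psi_{z_i}\mathcal V_I(-\tfrac12),\qquad v_ic_i=N_i\quad(i\notin I).$$
Maps in different directions commute. They preserve weights when $\psi_{z_i}\mathcal V_I$ carries its relative monodromy filtration.

Beilinson's gluing in direction $i$ is the middle cohomology of
$$\psi_{z_i}\mathcal V_I(\tfrac12)\to\Xi_{z_i}\mathcal V_I\oplus\mathcal V_{I\cup i}\to\psi_{z_i}\mathcal V_I(-\tfrac12).$$
Forming this complex in all directions gives a total complex, whose middle cohomology is $\Psi(\mathbf V)$. Each summand of a term arises from some $\mathcal V_I$ by applying $\Xi_{z_j}$ or $\psi_{z_j}(\pm\frac12)$ for every $j\notin I$. It is defined by the kernel form of (1), as the kernel of a natural map between sums of triples
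$$\Big(\mathcal V_I\otimes\bigotimes_{j\notin I}z_j^*J^{a_j,b_j}\Big)[\varepsilon].\tag8$$

An object of $\mathrm{MTW}(X)$ is *good* if locally it is $\Psi(\mathbf V)$, filtered by the $\Psi(L_w\mathbf V)$. Here $L$ is a filtration in the category of gluing data such that, on each $\operatorname{Gr}^L_w\mathbf V$:

- $\mathcal V_{I\cup i}=\operatorname{im}c_i\oplus\ker v_i$;
- the weight filtration of $\mathcal V_I$ is the monodromy filtration of $\sum_{i\in I}c_iv_i$ centred at $w$.

The definition in [M15] imposes further conditions, which we do not need.

**Step 1: $\Psi(\mathbf V)$ has a filtration $W$ that places it in $\mathrm{MTM}_\infty$.** By Theorem B, the triples (8) and their natural maps lie in $\mathrm{MTM}_\infty$. So do the terms of the complex and the differentials $\psi\to\Xi\to\psi$.

The remaining differentials come from $c_i$ and $v_i$. They are induced by maps between two kinds of objects:

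- a prolongation $\mathcal U'[\varepsilon]$ on $D_{I\cup i}$;
- a kernel $B$ of a map between triples (8), whose underlying triple is $(\psi_{z_i}\mathcal U)(\pm\frac12)[\varepsilon]$.

Here $\mathcal U$ and $\mathcal U'$ are $\mathcal V_I$ and $\mathcal V_{I\cup i}$ tensored with the same $J$'s. Both objects lie in $\mathrm{MTM}_\infty$.

On $D_{I\cup i}^\circ$, the object $B=\phi_{z_i}B$ is the kernel of $N_i-s$, with the filtration induced by the tensor product filtration. Its projection onto $\psi_{z_i}\mathcal U(\pm\frac12)$ is a filtered bijection, hence an isomorphism in $\mathrm{MTW}$. So our maps preserve weights on the open stratum, by the hypothesis on $c_i$ and $v_i$.

Along each remaining $z_j$, either can is bijective for both objects or var is, according to $\varepsilon_j$. Applying Lemma 4 to these coordinates in turn shows that the maps preserve weights everywhere.

The whole complex therefore lies in $\mathrm{MTM}_\infty$. So does its cohomology $(\Psi(\mathbf V),W)$, functorially in $\mathbf V$.

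**Step 2: $W$ is the given filtration.** At generic $\lambda$, the functor $\Psi$ is Beilinson's gluing of holonomic D-modules [B], performed in each direction. Specialization to $\lambda$ is exact and faithful on $\mathrm{MTW}$. Hence $\Psi$ is exact, and we may assume $\mathbf V=\operatorname{Gr}^L_w\mathbf V$. We must show that $(\Psi(\mathbf V),W)$ is pure of weight $w$.

The decompositions $\operatorname{im}c_i\oplus\ker v_i$ commute, so they split $\mathbf V$ into summands indexed by sets $I$. In the summand for $I$, the variation $\mathcal V_{I'}$ vanishes unless $I'\supset I$. For $i\notin I$, every $c_i$ is surjective and every $v_i$ is injective. We may assume that $\mathbf V$ is such a summand.

Then $c_iv_i=0$ on $\mathcal V_I$ for $i\in I$, so $\mathcal V_I$ is pure of weight $w$. The object $\Psi(\mathbf V)$ is supported on $D_I$ and equals $\mathcal V_I$ on $D_I^\circ$. Thus $W_{w-1}\Psi(\mathbf V)$ and $\Psi(\mathbf V)/W_w$ are supported on $\bigcup_{i\notin I}D_i$. If one of them were nonzero, the strict-support decomposition of its lowest or highest graded piece would give a nonzero subobject or quotient of $\Psi(\mathbf V)$ supported on a single such $D_i$.

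But at generic $\lambda$, can and var along $z_i$ are obtained from $c_i$ and $v_i$ by the exact gluing functors in the other directions. So can is surjective and var is injective, and no such subobject or quotient exists.

Therefore $W_w=\Psi(L_w\mathbf V)$ for all $w$. Membership in $\mathrm{MTM}_\infty$ is local for objects of $\mathrm{MTW}(X)$, so every good pre-mixed twistor D-module is a mixed twistor D-module. ∎

## References

- [B] A. Beilinson, *How to glue perverse sheaves*, Lecture Notes in Math. 1289 (1987).
- [C] Q. Chen, *Limits of Hodge structures via holonomic D-modules*, arXiv:2103.03983.
- [CK] E. Cattani, A. Kaplan, *Polarized mixed Hodge structures and the local monodromy of a variation of Hodge structure*, Invent. Math. 67 (1982).
- [CKS86] E. Cattani, A. Kaplan, W. Schmid, *Degeneration of Hodge structures*, Ann. of Math. 123 (1986).
- [CKS87] E. Cattani, A. Kaplan, W. Schmid, *$L^2$ and intersection cohomologies for a polarizable variation of Hodge structure*, Invent. Math. 87 (1987).
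- [D] P. Deligne, *La conjecture de Weil II*, Publ. Math. IHÉS 52 (1980).
- [DY] D. Davis, R. Yang, *Multivariate V-filtrations and the Strong Monodromy Conjecture for hyperplane arrangements*, arXiv:2605.25314.
- [K] M. Kashiwara, *A study of variation of mixed Hodge structure*, Publ. RIMS 22 (1986).
- [KK] M. Kashiwara, T. Kawai, *The Poincaré lemma for variations of polarized Hodge structure*, Publ. RIMS 23 (1987).
- [M07] T. Mochizuki, *Asymptotic behaviour of tame harmonic bundles and an application to pure twistor D-modules*, Mem. Amer. Math. Soc. 185 (2007).
- [M11] T. Mochizuki, *Wild harmonic bundles and wild pure twistor D-modules*, Astérisque 340 (2011).
- [M15] T. Mochizuki, *Mixed twistor D-modules*, Lecture Notes in Math. 2125 (2015). Numbering follows arXiv:1104.3366.
- [Sa05] C. Sabbah, *Polarizable twistor D-modules*, Astérisque 300 (2005).
- [Sa09] C. Sabbah, *Wild twistor D-modules*, Adv. Stud. Pure Math. 54 (2009).
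- [S90] M. Saito, *Mixed Hodge modules*, Publ. RIMS 26 (1990).
- [S13] M. Saito, *On the definition of mixed Hodge modules*, arXiv:1307.2140.
- [SZ] J. Steenbrink, S. Zucker, *Variation of mixed Hodge structure I*, Invent. Math. 80 (1985).
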